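\documentclass[a4paper]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ls}{\mathrm L}
\newcommand{\E}{\mathcal E}
\newcommand{\Green}{\mathcal G}
\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Large solutions of nonlocal elliptic equations\\ in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solution of a nonlocal elliptic equation can vanish outside a domain and still tend to infinity at its boundary. This may be caused by the right-hand side, or it may happen with no right-hand side at all. Both phenomena are known for linear operators on regular domains, where the Green function can be estimated. We determine exactly when they occur, for every bounded open set and every operator of fractional $p$-Laplace type with a measurable kernel. Each of them is equivalent to the absence of nontrivial bounded solutions of the homogeneous problem. In particular, both occur in every Lipschitz domain, and they survive the removal of a compact null set if and only if that set has zero capacity. For the fractional $p$-Laplacian in a $C^2$ domain we also identify the blow-up rate and solve uniquely the problem with positive continuous singular boundary data. The main tool is a nonlinear domination principle, which replaces both the Green function and superposition.
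\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded open set, let $\delta(x)=\dist(x,\partial\Omega)$, and consider the problem
\begin{equation}\label{eq:P}
\Ls u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
\end{equation}
for a nonlocal elliptic operator $\Ls$. We call a function \emph{large} if it tends to $+\infty$ as $\delta(x)\to0$, $x\in\Omega$. No harmonic function is large. For the fractional Laplacian, on the other hand, \eqref{eq:P} has large solutions of two kinds.

The first kind has $f=0$. The model is $(1-|x|^2)_+^{s-1}$ in the unit ball \cite{Hmissi,Bogdan}, and the theory in smooth domains is due to Grubb \cite{Grubb} and Abatangelo \cite{Ab}. The second kind arises from a source $f\ge0$ that grows near $\partial\Omega$. The solutions with truncated data satisfy the Dirichlet condition, but their increasing limit is large \cite{Ab}.

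Abatangelo, G\'omez-Castro and V\'azquez \cite{AGV} set out to find how general these phenomena are. They treated linear operators on smooth domains whose Green function obeys two-sided bounds with interior order $2s$ and boundary exponent $\gamma$. In that class both phenomena appear when $\gamma>2s-1$, and the first is a limit of problems whose data concentrate at the boundary.

That approach needs superposition and a precise power behaviour of the Green function. The power behaviour is already lost at a corner, and a nonlinear operator has no Green representation. Our purpose is to decide when large solutions exist with neither assumption.

\subsection{Main topics and results}

\paragraph{The operators.}
Let $n\ge1$, $0<s<1$, $1<p<\infty$ and $\Phi(t)=|t|^{p-2}t$. We consider
\[
\Ls u(x)=\mathrm{p.v.}\int_{\R^n}\Phi\big(u(x)-u(y)\big)K(x,y)\,dy,
\]
understood in the weak sense, where $K$ is measurable and
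\begin{equation}\label{eq:K}\tag{K}
K(x,y)=K(y,x),\qquad \Lambda^{-1}\le K(x,y)\,|x-y|^{n+sp}\le\Lambda .
\end{equation}
Solutions of $\Ls u=0$ are called $\Ls$-harmonic. For $f\ge0$ we denote by $\Green(f)$ the increasing limit of the variational solutions with datum $\min\{f,k\}$ in $\Omega_k=\{x\in\Omega:\delta(x)>1/k\}$ and zero exterior values. For the fractional Laplacian this is the Green potential of $f$. Precise definitions are in Section~\ref{sec:interior}.

\paragraph{A criterion for blow-up.}
Our main result assumes nothing about $\partial\Omega$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded open set and assume \eqref{eq:K}. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item There is a large $\Ls$-harmonic function in $\Omega$ that vanishes outside $\Omega$.
\item There is $0\le f\in L^1_{loc}(\Omega)$ such that $\Green(f)$ is finite a.e.\ and large.
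\item The only bounded $\Ls$-harmonic function in $\Omega$ that vanishes outside $\Omega$ is $0$.
\end{enumerate}
When they hold, a function as in {\rm(a)} is the locally uniform limit of variational solutions with zero exterior values and data $0\le f_N\in L^\infty_c(\Omega)$ whose supports approach $\partial\Omega$.
\end{theorem}

Thus the homogeneous problem always has a nontrivial solution that is bounded or one that is large, and never both.

\paragraph{Geometric conditions.}
Condition (c) is usually easy to check. We say that $\Omega_0$ has \emph{exterior density} if, for some $\theta>0$,
\[
|B_r(z)\setminus\Omega_0|\ge\theta r^n\qquad\text{for }z\in\partial\Omega_0,\ 0<r<\operatorname{diam}\Omega_0 .
\]
For a compact set $Z$, let $\capa_{s,p}(Z)$ be the infimum of $\|\zeta\|_{W^{s,p}(\R^n)}^p$ over compactly supported Lipschitz functions with $\zeta\ge1$ near $Z$.

\begin{theorem}\label{thm:geo}
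Assume \eqref{eq:K}. Let $\Omega_0$ be a bounded open set with exterior density, and let $Z\subset\Omega_0$ be compact, possibly empty, with $|Z|=0$. Then {\rm(a)--(c)} hold in $\Omega=\Omega_0\setminus Z$ if and only if $\capa_{s,p}(Z)=0$.
\end{theorem}

\paragraph{Singular boundary data.}
For the model operator in a smooth domain, the blow-up profile can be prescribed.

\begin{theorem}\label{thm:smooth}
Let $K=|x-y|^{-n-sp}$ and let $\Omega$ be a bounded $C^2$ domain. There is a unique $\beta\in(0,\frac1{p-1})$ with
\begin{equation}\label{eq:beta}
\int_0^1\frac{(t^{-\beta}-1)^{p-1}\,\big(1-t^{sp-1+\beta(p-1)}\big)}{(1-t)^{1+sp}}\,dt=\frac1{sp}.
\end{equation}
For every positive $h\in C(\partial\Omega)$ there is exactly one $\Ls$-harmonic function $u$ in $\Omega$ that vanishes outside $\Omega$ and satisfies
\[
\lim_{\Omega\ni x\to z}\delta(x)^\beta u(x)=h(z)\qquad\text{for every }z\in\partial\Omega .
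\]
\end{theorem}

For $p=2$ one has $\beta=1-s$, the exponent of \cite{Grubb,Ab}.

\paragraph{The method.}
The difficult implication is (c)$\Rightarrow$(a). From (c) we first obtain supersolutions that grow towards the boundary. We must then move their sources to $\partial\Omega$ without losing the growth and without making the solution infinite.

To each Whitney ball we attach a source next to its nearest boundary point. A fixed point argument chooses the strengths so that the solution reaches a prescribed height on every ball, with equality wherever the source is switched on. The sources occur at all scales and interact nonlinearly. Theorem~\ref{thm:dom} shows that the solution nevertheless stays below a fixed multiple of the logarithm of the supersolution, except near the sources. The reason is nonlocal: the effect of each source is cancelled by the interaction with its Whitney ball. This gives an exact inequality at each scale, so no constant is lost in passing from one scale to the next.

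\paragraph{Comments.}
The linear theory has been extended to the spectral fractional Laplacian \cite{AD} and to subordinate operators \cite{BVW,BW}. For the fractional Laplacian, Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} give a Martin representation in arbitrary open sets, and the Dirichlet problem in Lipschitz domains is studied in \cite{CFR}. For $p\ne2$, recent work treats boundary Harnack inequalities in flat domains \cite{Ny} and homogeneous solutions in cones \cite{BQ}. The one-dimensional exponent in \eqref{eq:beta} appears in the work of Bianchi, Brasco and Zagati on Hardy inequalities \cite{BBZ}. To our knowledge, Theorem~\ref{thm:main} is new even for the fractional Laplacian, and large $\Ls$-harmonic functions in bounded domains had not been constructed for $p\neq2$.

The equivalence of (a) and (c) is a nonlocal counterpart of the theorems of Evans \cite{Evans} and Nakai \cite{Nakai} on polar sets and parabolic surfaces, and of Kilpel\"ainen's theorem for $p$-polar sets \cite{Kil}. Here the boundary need not be polar.

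We borrow several ideas. Proposition~\ref{prop:khas} adapts the obstacle construction of Mari and Valtorta \cite{MV}. Moving mass to the boundary is a familiar device in linear potential theory, see \cite{BNT,HN}. The logarithmic estimate and the use of the long-range terms with a favourable sign come from nonlocal De Giorgi theory \cite{DKP16,Cozzi}. Lemma~\ref{lem:van} follows the energy method for dead cores \cite{ADS}.

\subsection{Some examples}

\subsubsection*{The restricted fractional Laplacian}
Take $p=2$ and $K=c_{n,s}|x-y|^{-n-2s}$. Condition (c) means that the stable process almost surely leaves $\Omega$ by a jump from an interior point, see Remark~\ref{rem:e}. Conditions under which the process does or does not hit the boundary are studied in \cite{Wu}.

\subsubsection*{Rough domains and rough kernels}
Lipschitz domains, domains with outward cusps and the von Koch snowflake have exterior density. They carry large $\Ls$-harmonic functions for all $s$, $p$ and $K$.

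\subsubsection*{Slit domains}
Let $Z$ be a closed $d$-dimensional disc inside a ball $B$, with $0\le d\le n-1$. Its capacity vanishes exactly when $sp\le n-d$, see \cite{AH}. Hence $B\setminus Z$ carries a large $\Ls$-harmonic function if and only if $sp\le n-d$.

\section{Interior Dirichlet problem: notation and basic tools}\label{sec:interior}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,s,p,\Lambda$. Let $X$ be the space of $u\in W^{s,p}_{loc}(\Omega)$ such that $\int_{\R^n}|u|^{p-1}(1+|x|)^{-n-sp}dx<\infty$. For open $D\Subset\Omega$ we set
\[
\Wt(D)=\{\psi\in W^{s,p}(\R^n):\psi=0\text{ a.e.\ outside }D\}.
\]
For $u\in X$ and $\psi\in\Wt(D)$, the integral
\[
\E(u,\psi)=\frac12\iint\Phi\big(u(x)-u(y)\big)\big(\psi(x)-\psi(y)\big)K(x,y)\,dx\,dy
\]
converges absolutely and is continuous in $\psi$. Since $\Omega$ is bounded, there is $\kappa_0>0$ such that $\int_{\R^n\setminus\Omega}K(x,y)\,dy\ge\kappa_0$ for $x\in\Omega$.

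\begin{definition}
A function $u\in X$ is a \emph{supersolution} in an open set $D\subset\Omega$ if $\E(u,\psi)\ge0$ for all $0\le\psi\in C_c^\infty(D)$. It is a \emph{subsolution} if $-u$ is a supersolution, and \emph{$\Ls$-harmonic} if it is both.
\end{definition}

By density one may test with any $\psi\in W^{s,p}(\R^n)$ of compact support in $D$. For measurable functions, limits at the boundary are essential limits.

\subsection{Known properties}

\paragraph{(F1) Solvability.} Let $D\Subset\Omega$ be open. For $f\in L^\infty(D)$ there is a unique $u\in\Wt(D)$ with $\E(u,\psi)=\int f\psi$ for all $\psi\in\Wt(D)$. It is obtained by minimisation and depends continuously on $f$ as an element of $L^p$. Testing with $(\pm u-k)_+$ gives $\kappa_0\|u\|_\infty^{p-1}\le\|f\|_\infty$.

For $g\in X$ there is a unique $u\in g+\Wt(D)$ with $\E(u,\psi)=0$ for all $\psi\in\Wt(D)$. Given also an obstacle $w\le g$, there is a unique $v$ in the set $\{v\in g+\Wt(D):v\ge w\}$ with $\E(v,\tilde v-v)\ge0$ for all $\tilde v$ in that set. See \cite{KKP16}.

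\paragraph{(F2) Comparison.} If $u,v\in X$, $\psi=(u-v)_+\in\Wt(D)$ and $\E(u,\psi)\le\E(v,\psi)$, then $\psi=0$. Indeed, the integrand of $\E(u,\psi)-\E(v,\psi)$ is nonnegative, and it is positive when $\psi(x)>0=\psi(y)$. If $u$ and $v$ vanish outside $\Omega$, keeping only the pairs with one point outside $\Omega$ gives
\begin{equation}\label{eq:kill}
\E(u,\psi)-\E(v,\psi)\ge\kappa_0\int\psi\,\big(\Phi(u)-\Phi(v)\big),\qquad\psi=(u-v)_+ .
\end{equation}
In particular, the solutions $v_k\in\Wt(\Omega_k)$ with datum $\min\{f,k\}$, $f\ge0$, are nonnegative and increase with $k$. We define $\Green(f)=\lim_kv_k$.

\paragraph{(F3) Harnack inequality with tail.} $\Ls$-harmonic functions are locally H\"older continuous. If $u\ge0$ in $\R^n$ is $\Ls$-harmonic in $B_{2r}(x)$, then
\begin{equation}\label{eq:H}
\sup_{B_r(x)}u^{p-1}+r^{sp}\int_{\R^n}\frac{u(y)^{p-1}}{(r+|y-x|)^{n+sp}}\,dy\le C\inf_{B_r(x)}u^{p-1}.
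\end{equation}
See \cite[Theorem 1.2]{DKP16} and \cite[Theorem 1.1, Lemma 4.2]{DKP14}, and also \cite{KKP17,Cozzi} for local weak solutions.

\paragraph{(F4) Compactness.} Let $u_j\ge0$ vanish outside $\Omega$. Suppose that, for each $k$, $u_j$ is $\Ls$-harmonic in $\Omega_k$ for large $j$, and that
\[
\limsup_j\int_\Omega u_j^{p-1}<\infty,\qquad \lim_k\limsup_j\int_{\Omega\setminus\Omega_k}u_j^{p-1}=0 .
\]
Then a subsequence converges locally uniformly in $\Omega$ to an $\Ls$-harmonic function, extended by zero outside $\Omega$.

Indeed, \eqref{eq:H} gives local uniform bounds. The H\"older and Caccioppoli estimates of \cite{DKP16} then give a locally uniform limit $u$ and local $W^{s,p}$ bounds. In $\E(u_j,\psi)$, the part near the diagonal converges by weak convergence. The rest converges because $u_j^{p-1}\to u^{p-1}$ in $L^1(\Omega)$.

\paragraph{(F5) Supersolutions.} The minimum of a supersolution and a constant is a supersolution. So is the limit of an increasing, uniformly bounded sequence of supersolutions. See \cite{KKP17}.

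\subsection{A chain rule and two elementary inequalities}

Let $\Psi$ be a real function and $F=\Phi(\Psi')$. Expanding the integrands gives
\begin{equation}\label{eq:chain}
\E(\Psi(u),\psi)=\E\big(u,F(u)\psi\big)+\iint B_\Psi\big(u(x),u(y)\big)\,\psi(x)\,K\,dx\,dy,
\end{equation}
where
\[
B_\Psi(a,b)=\Phi\big(\Psi(a)-\Psi(b)\big)-F(a)\,\Phi(a-b).
\]
We use this identity when $\psi$ is a bounded test function, $u$ is locally bounded, $F$ is Lipschitz on the values that $u$ takes near the support of $\psi$, and the last integrand has a sign or is integrable. Note that $B_\Psi\ge0$ for concave $\Psi$ and $B_\Psi\le0$ for convex $\Psi$.

Throughout the paper we write
\[
q=\min\{p-1,\tfrac p2\},\qquad \Gamma(t)=\min\{|t|^p,|t|^{p-1}\},\qquad \Theta(t)=t^{p-1}+t^q\quad(t\ge0).
\]

\begin{lemma}\label{lem:log}
Let $w\ge0$ be a locally bounded supersolution in $\Omega$. Put $V=\log(e+w)$, $\omega=V(x)-V(y)$ and $\Pi(t)=\Phi(t)-\Phi(1-e^{-t})$. Then $\Pi\ge c_0\Gamma$ for some $c_0=c_0(p)>0$, and
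\begin{equation}\label{eq:log}
\E(V,\psi)\ge\iint\Pi(\omega)\,\psi(x)\,K\,dx\,dy
\end{equation}
for every bounded test function $\psi\ge0$. Equality holds if $w$ is $\Ls$-harmonic.
\end{lemma}

\begin{proof}
For $\Psi(t)=\log(e+t)$ we have $B_\Psi(w(x),w(y))=\Pi(\omega)$, so \eqref{eq:log} follows from \eqref{eq:chain}. The function $\Pi$ is positive away from $0$. It behaves like $\frac{p-1}2|t|^p$ at $0$ and like $t^{p-1}$ at $+\infty$, and it grows exponentially at $-\infty$.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $\omega\in\R$, $t\ge0$, $0<\mu\le1$ and $\sigma>0$. Then
\begin{align}
\Phi(\omega+t)-\Phi(\omega)&\ge c\,t^{p-1}\qquad\text{if }|\omega|\le t,\label{eq:I1}\\
\mu\big[\Phi(\omega+\mu t)-\Phi(\omega)\big]&\le\sigma\,\Gamma(\omega)+C_\sigma\,\mu^p\,\Theta(t).\label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:I1} follows from homogeneity and strict monotonicity. If $p\le2$, the left-hand side of \eqref{eq:I2} is at most $C\mu^pt^{p-1}$. If $p>2$, there is the additional term $C\mu^2t|\omega|^{p-2}$. By Young's inequality this term is bounded both by $\sigma|\omega|^{p-1}+C_\sigma(\mu^2t)^{p-1}$ and by $\sigma|\omega|^p+C_\sigma(\mu^2t)^{p/2}$. We use the first bound for $|\omega|\ge1$ and the second for $|\omega|<1$, and note that $2(p-1)\ge p$.
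\end{proof}

\section{Breakdown of the boundary condition}\label{sec:break}

In this section we prove (a)$\Rightarrow$(b)$\Rightarrow$(c), and we construct the supersolutions needed for the remaining implication.

\subsection{Blow-up generated by the right-hand side}

\begin{proposition}\label{prop:ab}
Statement {\rm(a)} implies {\rm(b)}.
\end{proposition}

\begin{proof}
Let $u$ be as in (a). Its negative part has compact support, so $u\ge0$ by (F2). Put $V=\log(e+u)$ and $f(x)=\int\Pi(\omega)K(x,y)\,dy$. By Lemma~\ref{lem:log}, $0\le f\in L^1_{loc}(\Omega)$ and $\E(V,\psi)=\int f\psi$ for bounded test functions. Let $v_k$ be the approximations of $\Green(f)$. Comparison gives $v_k\le V-1$, so $\Green(f)$ is finite.

For the lower bound, fix $M>1$ and let $F(t)=\max\{-1,\min\{1,M+1-t\}\}$. Define $\Psi$ by $\Phi(\Psi')=F$ and $\Psi(1)=0$. Then $\Psi(t)=t-1$ for $t\le M$, and $\Psi(t)\to-\infty$ as $t\to\infty$. Hence $\Psi(V)$ vanishes outside $\Omega$, and $\Psi(V)_+$ is bounded with compact support in $\Omega$.

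We apply \eqref{eq:chain} to $u$ and the function $\Psi(\log(e+\cdot))$. By the mean value theorem there is $\xi$ between $V(x)$ and $V(y)$ such that the factor $B$ in \eqref{eq:chain} equals
\[
\big[F(\xi)-F(V(x))\big]\Phi(\omega)+F(V(x))\,\Pi(\omega).
\]
Its absolute value is at most $2\Gamma(\omega)+\Pi(\omega)\le C_1^{p-1}\Pi(\omega)$, with $C_1$ independent of $M$. Therefore $\E(\Psi(V),\psi)\le C_1^{p-1}\int f\psi$ for bounded test functions $\psi\ge0$.

Take $\psi_k=(\Psi(V)-C_1v_k)_+\le\Psi(V)_+$. For large $k$, \eqref{eq:kill} gives
\[
\kappa_0\int\psi_k\big(\Phi(\Psi(V))-\Phi(C_1v_k)\big)\le C_1^{p-1}\int(f-k)_+\,\Psi(V)_+ ,
\]
and the right-hand side tends to $0$. By Fatou's lemma, $\Psi(V)\le C_1\Green(f)$. Letting $M\to\infty$ we find $V-1\le C_1\Green(f)$, so $\Green(f)$ is large.
\end{proof}

\begin{proposition}\label{prop:bc}
Statement {\rm(b)} implies {\rm(c)}.
\end{proposition}

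\begin{proof}
Let $v$ be $\Ls$-harmonic and vanish outside $\Omega$, with $|v|\le1$. By (F5), $w=\min\{\ee\Green(f),1\}$ is a supersolution in $\Omega$ for every $\ee>0$. It equals $1$ near the boundary, so $(\pm v-w)_+$ has compact support in $\Omega$. By (F2), $|v|\le\ee\Green(f)$. Letting $\ee\to0$ gives $v=0$.
\end{proof}

\subsection{Supersolutions that grow at the boundary}

Let $e_k\in\chi_\Omega+\Wt(\Omega_k)$ be the solution of the homogeneous problem given by (F1). By comparison, $0\le e_k\le1$.

\begin{remark}\label{rem:e}
Condition (c) holds if and only if $e_k\to0$ locally uniformly in $\Omega$. One direction follows from (F4). For the other, every $v$ as in (c) satisfies $|v|\le\|v\|_\infty e_k$. For the fractional Laplacian, $\lim_ke_k(x)$ is the probability that the stable process started at $x$ approaches $\partial\Omega$ before leaving $\Omega$.
\end{remark}

\begin{proposition}\label{prop:khas}
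Assume {\rm(c)}. There are integers $k_0<k_1<\cdots$ and supersolutions $0=w_0\le w_1\le\cdots$ in $\Omega$, vanishing outside $\Omega$, such that
\[
w_m\le m,\qquad w_m=m\ \text{ in }\Omega\setminus\Omega_{k_m},\qquad\int_\Omega w_m^{p-1}\le2 .
\]
\end{proposition}

\begin{proof}
Let $k_0=1$ and suppose that $w=w_m$ has been constructed. For $k>k_m$, let $v=v^k$ solve the obstacle problem in $\Omega_k$ with obstacle $w$ and exterior datum $w+\chi_\Omega$. Testing with $\tilde v=\min\{v,m+e_k\}$ and using (F2), we obtain
\begin{equation}\label{eq:vk}
w\le v\le m+e_k\le m+1 .
\end{equation}

We check that $v$ is a supersolution in all of $\Omega$. Let $0\le\psi\in C_c^\infty(\Omega)$, and choose $D\Subset\Omega$ containing $\Omega_k$ and the support of $\psi$. Let $J(v)$ be the integral of $|v(x)-v(y)|^pK$ over the pairs with at least one point in $D$. By convexity, $v$ minimises $J$ among the admissible functions. The function $\min\{v+t\psi,m+1\}$ is admissible for $t>0$, and truncation does not increase $J$. Hence $J(v)\le J(v+t\psi)$, which gives $\E(v,\psi)\ge0$.

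Next we show that $v^k\to w$ a.e. Fix $\ee>0$ and $l\ge2k_m$. By Remark~\ref{rem:e}, $e_k\le\ee$ in $\Omega_l$ for large $k>l$. By \eqref{eq:vk}, the function $\psi=(v-w-\ee)_+\chi_{\Omega_l}$ then vanishes outside $\Omega_{k_m}$, so it belongs to $\Wt(\Omega_{k_m})$. Since $v-\psi$ is admissible, $\E(v,\psi)\le0\le\E(w,\psi)$.

In $\E(v,\psi)-\E(w,\psi)$, the pairs in $\Omega_l\times\Omega_l$ contribute a nonnegative amount. The pairs with one point outside $\Omega$ contribute at least $c(\ee,m)\kappa_0\int\psi$. The remaining pairs that contribute are at distance at least $1/(2k_m)$, so their contribution is at least $-C(m,k_m)\,|\Omega\setminus\Omega_l|\int\psi$. If $l$ is large, this forces $\psi=0$, that is, $v\le w+\ee$ in $\Omega_l$.

By bounded convergence we can choose $k=k_{m+1}$ with $\int(v^k)^{p-1}\le\int w^{p-1}+2^{-m}$. We set $w_{m+1}=v^k$.
\end{proof}

\section{Limit of the interior theory: large \texorpdfstring{$\Ls$}{L}-harmonic functions}\label{sec:large}

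Fix a maximal family of points $x_i\in\Omega$ such that the balls
\[
Q_i=B(x_i,\delta_i/20),\qquad\delta_i=\delta(x_i),
\]
are pairwise disjoint. We number them so that $\delta_1\ge\delta_2\ge\cdots\to0$. By maximality, the balls $B(x_i,\delta_i/4)$ cover $\Omega$. For each $i$ choose $z_i\in\partial\Omega$ with $|x_i-z_i|=\delta_i$.

\subsection{A domination principle}

We need a lemma which says that a small function satisfying a certain energy inequality vanishes identically in a smaller ball. Its proof is in Appendix~\ref{app}. Let $R(t)=\min\{t^{1+1/p},t\}$ for $t\ge0$, so that $R(t)^p=t\,\Gamma(t)$, and put
\begin{gather*}
[v]_A^p=\iint_{A\times A}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dx\,dy,\\
\mathcal I(g,\eta)=\iint_{\{g(y)\le g(x),\ \eta(x)<\eta(y)\}}g(y)\,\Theta(g(x))\,\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{n+sp}}\,dx\,dy .
\end{gather*}

\begin{lemma}\label{lem:van}
For every $A\ge1$ there is $\ee_0=\ee_0(n,s,p,A)>0$ with the following property. Let $g\ge0$ be bounded and measurable in $\R^n$, with $\int g^{p-1}(1+|x|)^{-n-sp}dx\le\ee_0$. Suppose that
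\[
[R(g)]^p_{\{\eta=1\}}+\int\eta^pg\le A\,\mathcal I(g,\eta)
\]
for every Lipschitz $\eta:\R^n\to[0,1]$ with compact support in $B_1$. Then $g=0$ a.e.\ in $B_{1/2}$.
\end{lemma}

In the next theorem, $u$ may have arbitrary sources near the points $z_i$. We assume only that it is controlled on the corresponding balls $Q_i$.

\begin{theorem}[Domination principle]\label{thm:dom}
Let $w\ge0$ be a bounded supersolution in $\Omega$ and $V=\log(e+w)$. Let $I$ be a finite set of indices, and let $\phi_i$, $i\in I$, be numbers with $1\le\phi_i\le V$ a.e.\ in $Q_i$. Let $0<\ee\le1$ and $D\Subset\Omega$. Suppose that $u\in\Wt(D)$ is bounded and nonnegative, and that
\begin{enumerate}[\rm (i)]
\item $\E(u,\psi)=0$ for every $\psi\in\Wt(D)$ that vanishes on $\bigcup_{i\in I}B(z_i,\ee\delta_i/4)$;
\item for every $i\in I$,
\begin{equation}\label{eq:active}
\sup_{Q_i}u^{p-1}+\delta_i^{sp}\int\frac{u(y)^{p-1}}{(\delta_i+|y-x_i|)^{n+sp}}\,dy\le C_0\,\phi_i^{p-1}.
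\end{equation}
\end{enumerate}
Then
\[
u\le\lambda V\qquad\text{a.e.\ outside }\bigcup_{i\in I}B(z_i,2\ee\delta_i),
\]
where $\lambda$ depends only on $n,s,p,\Lambda,C_0$ and $\ee$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $C_0$ and $\ee$, but not on $\lambda$. Let $k(i)$ be the integer with $\delta_i\le2^{-k(i)}<2\delta_i$, and let $r_k=\ee2^{-k}/4$. Define
\[
S_i=B(z_i,r_{k(i)}),\qquad H_i=B(z_i,4r_{k(i)}),\qquad\widehat H_i=B(z_i,8r_{k(i)}).
\]
Then $B(z_i,\ee\delta_i/4)\subset S_i$ and $H_i\subset B(z_i,2\ee\delta_i)$. For $J\subset I$, write $H_J$ and $\widehat H_J$ for the corresponding unions.

We replace $u$ by $u/\lambda$, where $\lambda\ge1$ will be chosen large, and set $d=u-V$ and $G=d_+\in\Wt(D)$. We must show that $G=0$ outside $H_I$. By \eqref{eq:active}, H\"older's inequality and $\phi_i\ge1$, for large $\lambda$ we have
\begin{equation}\label{eq:small}
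d\le-\frac{\phi_i}2\ \text{ in }Q_i,\qquad\int_{H_i}\Theta(u)\le C\lambda^{-q}\,\phi_i^{p-1}\delta_i^n\qquad(i\in I).
\end{equation}
Finally, put
\[
\Sigma(x)=\sum_{i\in I}\frac{\phi_i^{p-1}\delta_i^n}{(\delta_i+|x-z_i|)^{n+sp}} .
\]

\medskip\noindent\emph{Step 1: an energy inequality.}
Let $J\subset I$, and let $\eta:\R^n\to[0,1]$ be Lipschitz with
\begin{equation}\label{eq:eta}
\eta G=0\ \text{ a.e.\ in }\widehat H_J\setminus H_J,\qquad\eta=0\ \text{ in }S_i\text{ for }i\in I\setminus J .
\end{equation}
We claim that, for large $\lambda$ and every $m\ge1$, the function $g=m^{-1}G\chi_{\R^n\setminus H_J}$ satisfies
\begin{equation}\label{eq:energy}
[R(g)]^p_{\{\eta=1\}}+m^{1-p}\int\Sigma\,\eta^pg\le C\,\mathcal I(g,\eta).
\end{equation}

Let first $m=1$, and put $\psi=\eta^pg$ and $E=\{g>0\}$. By \eqref{eq:eta}, $\psi=\eta^p\zeta G$ for any Lipschitz function $\zeta$ equal to $0$ in $H_J$ and to $1$ outside $\widehat H_J$. So $\psi$ is a bounded element of $\Wt(D)$. It vanishes on every $S_i$, hence $\E(u,\psi)=0$. Write
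\[
\omega=V(x)-V(y),\qquad\Delta=\Phi\big(\omega+d(x)-d(y)\big)-\Phi(\omega).
\]
Subtracting \eqref{eq:log}, we obtain
\begin{equation}\label{eq:master}
\frac12\iint_{E\times E}T\,K\,dx\,dy+\int_E\psi(x)\int_{E^c}\big(\Delta+c_0\Gamma(\omega)\big)K\,dy\,dx\le0,
\end{equation}
where
\[
T=\Delta\,\big(\psi(x)-\psi(y)\big)+c_0\Gamma(\omega)\big(\psi(x)+\psi(y)\big).
\]

Consider the second integral, so that $x\in E$, $y\notin E$ and $d(x)=g(x)$. Put $t=g(x)-d(y)$. If $t\ge0$, then $\Delta\ge0$. Using \eqref{eq:I1} when $|\omega|\le t$ and the monotonicity of $\Gamma$ otherwise, we get
\begin{equation}\label{eq:cross}
\Delta+c_0\Gamma(\omega)\ge c\,\Gamma(t).
\end{equation}
There are three cases.
\begin{itemize}
\item If $d(y)\le0$, then \eqref{eq:cross} gives the lower bound $c\Gamma(g(x))+c\Gamma(d(y))$. On $Q_i$ the last term is at least $c\phi_i^{p-1}$, by \eqref{eq:small}.
\item If $0<d(y)\le g(x)/2$, then \eqref{eq:cross} gives the lower bound $c\Gamma(g(x))$.
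\item If $d(y)>g(x)/2$, then $y\in H_J$, because $y\notin E$. Here $\Gamma(g(x))\le C\Theta(u(y))$ and $t\ge-u(y)$. By \eqref{eq:I2} with $\mu=1$ and with $-\omega$ in place of $\omega$, we get the lower bound $c\Gamma(g(x))-C\Theta(u(y))$.
\end{itemize}
The $Q_i$ are disjoint, so the terms $c\phi_i^{p-1}$ integrate to at least $c\Sigma(x)$. Almost every $x$ with $\psi(x)>0$ lies outside $\widehat H_J$, and then $|x-y|\ge c(\delta_j+|x-z_j|)$ for $y\in H_j$, $j\in J$. Hence \eqref{eq:small} gives
\[
\int_{H_J}\Theta(u(y))K(x,y)\,dy\le C\lambda^{-q}\,\Sigma(x).
\]
For large $\lambda$ this term is absorbed, and \eqref{eq:master} becomes
\begin{equation}\label{eq:M}
\frac12\iint_{E\times E}T\,K+c\iint_{E\times E^c}\Gamma(g(x))\,\psi(x)\,K+c\int\Sigma\,\psi\le0 .
\end{equation}

On $E\times E$ we have $\Delta=\Phi(\omega+g(x)-g(y))-\Phi(\omega)$. Moreover $\Gamma(t)\ge m^{p-1}\Gamma(t/m)$ for $m\ge1$. Therefore \eqref{eq:M} remains true, with the same constants, if we divide $g,\psi,\omega$ by $m$ and $\Sigma$ by $m^{p-1}$. We do so and keep the notation.

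It remains to estimate $T$. By symmetry we may assume $t:=g(x)-g(y)\ge0$, so that $\Delta\ge0$. If $\psi(x)\ge\psi(y)$, then $T\ge0$. If $\eta(x)=\eta(y)=1$, we have the better bound
\[
T\ge\Delta\,t+c_0\Gamma(\omega)g(x)\ge c\,t^p\min\{1,g(x)\}\ge c\,|R(g(x))-R(g(y))|^p .
\]
The middle inequality follows from \eqref{eq:I1} if $|\omega|\le t$, and from $\Gamma(\omega)\ge\Gamma(t)$ and $g(x)\ge t$ otherwise.

If $\psi(x)<\psi(y)$, then $\mu:=1-\eta(x)/\eta(y)\in(0,1]$. From $(1-\mu)^pg(x)<g(y)\le g(x)$ we deduce
\[
t\le p\mu\,g(x),\qquad\psi(y)-\psi(x)\le p\mu\,\psi(y).
\]
By \eqref{eq:I2},
\[
T\ge\psi(y)\big(c_0\Gamma(\omega)-p\mu\Delta\big)\ge-C\psi(y)\,\mu^p\,\Theta(g(x))=-C\,g(y)\,\Theta(g(x))\,|\eta(x)-\eta(y)|^p .
\]
Finally, if $x\in E$, $y\notin E$ and $\eta(x)=1$, then $\Gamma(g(x))\psi(x)=|R(g(x))-R(g(y))|^p$. Inserting these bounds in \eqref{eq:M} proves \eqref{eq:energy}.

\medskip\noindent\emph{Step 2: from small scales to large ones.}
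For an integer $k$, let $J_k=\{i\in I:k(i)\ge k\}$ and $S^k=\bigcup_{i\in I\setminus J_k}S_i$. We prove by downward induction that
\begin{equation}\tag{$P_k$}
G=0\quad\text{a.e.\ in }\big\{x\in\widehat H_{J_k}\setminus H_{J_k}:\ \dist(x,S^k)>2r_k\big\}.
\end{equation}
For large $k$ this set is empty. Assume $(P_{k+1})$, write $J=J_{k+1}$, and let $x$ belong to the set in $(P_k)$. It is enough to find a neighbourhood $U$ of $x$ such that $G=0$ a.e.\ in $U\setminus H_J$.

If $k(i)=k$, then $x\notin H_i$, so $\dist(x,S_i)\ge3r_k$. Thus $\dist(x,S^{k+1})>2r_k$. Every point of $B=B(x,r_k)$ is therefore at distance greater than $r_k=2r_{k+1}$ from $S^{k+1}$. By $(P_{k+1})$,
\begin{equation}\label{eq:shell}
G=0\quad\text{a.e.\ in }B\cap(\widehat H_J\setminus H_J).
\end{equation}
If $x\in\widehat H_J$, we may take $U=B\cap\widehat H_J$.

Otherwise $x\in\widehat H_i$ for some $i\in I$ with $k(i)=k$. By \eqref{eq:shell}, condition \eqref{eq:eta} holds for every $\eta$ supported in $B$. We apply \eqref{eq:energy} with $m=\phi_i$. Since $r_k$ is comparable to $\delta_i$ and $|x-x_i|\le C\delta_i$, we have $m^{1-p}\Sigma\ge c\,r_k^{-sp}$ in $B$. Moreover, $g\le u/\phi_i$ and \eqref{eq:active} give
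\[
r_k^{sp}\int\frac{g(y)^{p-1}}{(r_k+|y-x|)^{n+sp}}\,dy\le C\lambda^{1-p}.
\]
Hence $g(x+r_k\,\cdot)$ satisfies the energy inequality of Lemma~\ref{lem:van} with a constant $A$ independent of $\lambda$. It also satisfies the smallness condition once $C\lambda^{1-p}\le\ee_0$. We fix $\lambda$ accordingly. This choice does not depend on $k$, $x$ or $I$. The lemma gives $g=0$ in $U=B(x,r_k/2)$, which proves $(P_k)$.

\medskip\noindent\emph{Step 3: conclusion.}
For sufficiently negative $k$ we have $J_k=I$ and $S^k=\emptyset$. So $G=0$ a.e.\ in $\widehat H_I\setminus H_I$, and \eqref{eq:eta} holds with $J=I$ and $\eta\equiv1$. Since $\mathcal I(g,1)=0$, inequality \eqref{eq:energy} shows that $R(g)$ is constant in $\R^n$. It vanishes outside $D$, so $g=0$.
\end{proof}

\subsection{Moving the sources to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:ab} and~\ref{prop:bc}, it remains to prove that (c) implies (a) and the final assertion. Let $w_m$ and $k_m$ be given by Proposition~\ref{prop:khas}. Let $m(i)$ be the largest $m$ with $Q_i\cap\Omega_{k_m}=\emptyset$, or $0$ if there is none. Set
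\[
\phi_i=\log(e+m(i)),\qquad V_\infty=\log\big(e+\sup_mw_m\big).
\]
Then $\phi_i\to\infty$, and $1\le\phi_i\le\log(e+w_m)$ in $Q_i$ for $m\ge m(i)$. By monotone convergence, $V_\infty^{p-1}\in L^1(\Omega)$. Consequently
\begin{equation}\label{eq:sum}
\sum_i\phi_i^{p-1}\delta_i^n\le C\int_\Omega V_\infty^{p-1}<\infty .
\end{equation}

\medskip\noindent\emph{Step 1: choice of the data.}
For $0<t\le1$ let $x_i^t=z_i+t(x_i-z_i)$, so that $\delta(x_i^t)=t\delta_i$. Fix $N$ and put
\[
t_N=\frac{\delta_N}{4N\delta_1},\qquad b_i=B\big(x_i^{t_N},\tfrac12t_N\delta_i\big)\quad(i\le N),\qquad D_N=\Omega\cap\big\{\delta>\tfrac14t_N\delta_N\big\}.
\]
The balls $b_i$ lie in $D_N\cap\{\delta<\delta_N/(2N)\}$. For $a\in[0,\infty)^N$, let $u[a]\in\Wt(D_N)$ be the solution with datum $\sum_{i\le N}a_i\chi_{b_i}$. It is bounded and nonnegative, and it is $\Ls$-harmonic in $\Omega\cap\{\delta>\delta_N/(2N)\}$. Its mean $\bar u_i[a]$ over $Q_i$ is continuous in $a$.

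If $a$ is the $i$-th unit vector, then $\bar u_i[a]>0$ by \eqref{eq:H}. By homogeneity and comparison, there is therefore $A>0$ such that $a_i=A$ implies $\bar u_i[a]>\phi_i$. By Brouwer's theorem, the map
\[
a\longmapsto\Big(\min\big\{A,\ (a_i+\phi_i-\bar u_i[a])_+\big\}\Big)_{i\le N}
\]
has a fixed point $a\in[0,A]^N$. No component of $a$ equals $A$, and so
\[
\bar u_i[a]\ge\phi_i\quad\text{for all }i\le N,\qquad\bar u_i[a]=\phi_i\quad\text{for }i\in I_N:=\{i:a_i>0\}.
\]
Let $u_N=u[a]$ and $f_N=\sum a_i\chi_{b_i}$. We apply \eqref{eq:H} in $B(x_i,\delta_i/4)$. It shows that $u_N$ satisfies \eqref{eq:active} for $i\in I_N$, with $C_0=C_0(n,s,p,\Lambda)$, and that
\begin{equation}\label{eq:lower}
u_N\ge c\,\phi_i\quad\text{in }B(x_i,\delta_i/4),\qquad i\le N .
\end{equation}

\medskip\noindent\emph{Step 2: no mass is lost at the boundary.}
Fix $\ee\in(0,1)$ and let $N\ge2/\ee$. Then $b_i\subset B(z_i,\ee\delta_i/4)$. We apply Theorem~\ref{thm:dom} with $I=I_N$ and $w=w_m$, where $m\ge\max_{i\le N}m(i)$. This gives
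\begin{equation}\label{eq:outside}
u_N\le\lambda(\ee)\,V_\infty\qquad\text{a.e.\ outside }\bigcup_{i\in I_N}B(z_i,2\ee\delta_i).
\end{equation}

To estimate $u_N$ in the remaining balls, let $i\in I_N$ and $M(t)=\int_{B(z_i,2t\delta_i)}u_N^{p-1}$. For $\ee\le t\le1$, the function $u_N$ is $\Ls$-harmonic in $B(x_i^t,t\delta_i/2)$. The ball $B(x_i^t,t\delta_i/4)$ lies in $B(z_i,2t\delta_i)\setminus B(z_i,t\delta_i/2)$. Hence \eqref{eq:H} gives
\[
M(t)\le C\int_{B(x_i^t,t\delta_i/4)}u_N^{p-1}\le C\big(M(t)-M(t/4)\big),
\]
that is, $M(t/4)\le(1-1/C)M(t)$. Iterating and using \eqref{eq:active}, we get $M(\ee)\le C\ee^\nu\phi_i^{p-1}\delta_i^n$ for some $\nu=\nu(n,s,p,\Lambda)>0$.

Together with \eqref{eq:sum} and \eqref{eq:outside}, this shows that for every measurable $U\subset\Omega$
\[
\limsup_N\int_Uu_N^{p-1}\le\lambda(\ee)^{p-1}\int_UV_\infty^{p-1}+C\ee^\nu\int_\Omega V_\infty^{p-1}.
\]
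Taking $U=\Omega$ verifies the first condition of (F4). Taking $U=\Omega\setminus\Omega_k$, and letting first $k\to\infty$ and then $\ee\to0$, verifies the second.

\medskip\noindent\emph{Step 3: the limit.}
By (F4), a subsequence of $u_N$ converges locally uniformly to an $\Ls$-harmonic function $u$ that vanishes outside $\Omega$. By \eqref{eq:lower}, $u\ge c\phi_i$ in $B(x_i,\delta_i/4)$ for all $i$. These balls cover $\Omega$, each is relatively compact in $\Omega$, and $\phi_i\to\infty$. Hence $u$ is large. The data $f_N$ are supported in $\{\delta\le\delta_N/(2N)\}$, which proves the final assertion.
\end{proof}

\subsection{Geometric conditions}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
We decide when (c) holds.

Let first $Z=\emptyset$. Suppose that $v$ is bounded, $\Ls$-harmonic and zero outside $\Omega_0$, and that $M=\sup v>0$. The function $M-v$ is nonnegative in $\R^n$ and equals $M$ outside $\Omega_0$. For $x\in\Omega_0$, apply \eqref{eq:H} to it with $r=\delta(x)/2$. Exterior density gives
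\[
c\,\theta M^{p-1}\le(M-v(x))^{p-1}.
\]
This contradicts the definition of $M$. Hence $v\le0$, and in the same way $v\ge0$.

Next let $\capa_{s,p}(Z)=0$, and let $v$ be bounded, $\Ls$-harmonic in $\Omega$ and zero outside $\Omega$. Choose Lipschitz functions $0\le\zeta_j\le1$, equal to $1$ near $Z$, that tend to $0$ in $W^{s,p}(\R^n)$ and a.e. For $\eta\in C_c^\infty(\Omega_0)$ with $0\le\eta\le1$, put $\eta_j=\eta(1-\zeta_j)$. Testing with $v\eta_j^p$ and using Young's inequality, we get
\[
\iint|v(x)-v(y)|^p\max\{\eta_j(x),\eta_j(y)\}^pK\,dx\,dy\le C\|v\|_\infty^p\,[\eta_j]_{\R^n}^p .
\]
Since $\eta_j\to\eta$ in $W^{s,p}(\R^n)$, Fatou's lemma gives $v\in W^{s,p}_{loc}(\Omega_0)$. Then $\E(v,\eta)=\lim\E(v,\eta_j)=0$. So $v$ is $\Ls$-harmonic in $\Omega_0$, and $v=0$ by the first case.

Finally let $\capa_{s,p}(Z)>0$. Consider the Lipschitz functions with compact support in $\Omega_0$ that are at least $1$ near $Z$, and minimise $\E(v,v)$ over their closure in $W^{s,p}(\R^n)$. The minimiser is nonzero, takes values in $[0,1]$ by truncation, and is $\Ls$-harmonic in $\Omega$. Since $|Z|=0$, it vanishes a.e.\ outside $\Omega$. Thus (c) fails.
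\end{proof}

\section{The singular boundary value problem for the fractional \texorpdfstring{$p$}{p}-Laplacian}\label{sec:smooth}

In this section $K=|x-y|^{-n-sp}$ and $\Omega$ is of class $C^2$. We use the convention $t_+^{-\beta}=0$ for $t\le0$.

\subsection{The exponent}

For $0<\beta<1/(p-1)$, let
\[
\ell(\beta)=\mathrm{p.v.}\int_\R\frac{\Phi(1-t_+^{-\beta})}{|1-t|^{1+sp}}\,dt .
\]
Substituting $1/t$ for $t$ on $(1,\infty)$ shows that $\ell(\beta)$ equals $1/(sp)$ minus the integral in \eqref{eq:beta}. So $\ell$ is continuous, $\ell(0+)=1/(sp)$, and $\ell(\beta)\to-\infty$ as $\beta\uparrow1/(p-1)$. Hence $\ell$ has a zero.

Suppose that $\ell(\beta)=0$ and $\beta'<\beta$. The function $\Psi(v)=v^{\beta'/\beta}$ is strictly concave, so $\Phi(1-\Psi(v))>\Phi(\Psi'(1))\,\Phi(1-v)$ for $v\ne1$. This gives $\ell(\beta')>0$, so the zero is unique; compare \cite{BBZ}. From now on $\beta$ denotes this zero.

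\subsection{Existence and uniqueness}

We call $\rho\in C^2(\R^n)$ a \emph{defining function} if it is constant outside a large ball, $\Omega=\{\rho>0\}$, and $\nabla\rho\ne0$ on $\partial\Omega$. The following estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:barrier}
Let $\rho$ be a defining function and $U=\rho_+^{-\beta}$. There are $\alpha,\rho_1,C>0$ such that, in the weak sense,
\[
|\Ls U|\le C\,U^{p-1}\rho^{\alpha-sp}\qquad\text{in }\{0<\rho<\rho_1\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $u_1,u_2$ be solutions with data $h_1<h_2$. Then $(u_1-u_2)_+$ has compact support in $\Omega$, so $u_1\le u_2$. Replacing $u_2$ by $(1+\ee)u_2$ and letting $\ee\to0$, we get the same conclusion when $h_1\le h_2$. This proves uniqueness.

For existence, assume first that $h$ is the restriction of a positive smooth function on $\R^n$. Choose a defining function equal to $h^{-1/\beta}$ times the signed distance near $\partial\Omega$. Then $\delta^\beta U=h$ near $\partial\Omega$, and $U^{p-1}\in L^1(\Omega)$. In the rest of the proof, constants may depend on $\rho$.

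Let $\sigma=\min\{\frac12,\frac\alpha{2\beta}\}$ and $\Psi_\pm(v)=v\pm v^{1-\sigma}$. The function $\Psi_+$ is concave and $\Psi_-$ is convex on $[0,\infty)$. For large $v$,
\[
\tfrac12\le\Psi_\pm'(v)\le2,\qquad\pm B_{\Psi_\pm}(v,0)\ge c\,v^{p-1-\sigma}.
\]
We apply \eqref{eq:chain} and keep, in its last term, only the points $y\notin\Omega$. Since $\int_{\R^n\setminus\Omega}K(x,y)\,dy\ge c\rho(x)^{-sp}$, Lemma~\ref{lem:barrier} yields
\[
\pm\Ls\Psi_\pm(U)\ge U^{p-1}\rho^{-sp}\big(c\rho^{\beta\sigma}-C\rho^\alpha\big)\ge0\qquad\text{in }\{0<\rho<2\rho_0\},
\]
for some small $\rho_0>0$.

Let $u_j\in U+\Wt(\Omega_j)$ solve the homogeneous problem in $\Omega_j$. Then $u_j\ge0$. For large $j$, let $M_j$ and $A$ be the maxima of $u_j$ and of $U$ on the compact set $\{\rho\ge\rho_0\}$. Adding a constant on all of $\R^n$ does not change $\Ls$. Comparison in $\Omega_j\cap\{\rho<\rho_0\}$ therefore gives
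\begin{equation}\label{eq:sandwich}
\Psi_-(U)-A\le u_j\le\Psi_+(U)+M_j\qquad\text{in }\R^n .
\end{equation}

The numbers $M_j$ are bounded. Otherwise, by \eqref{eq:sandwich} and (F4), a subsequence of $u_j/M_j$ would converge to an $\Ls$-harmonic function with maximum $1$ that vanishes outside $\Omega$. This is excluded by Theorem~\ref{thm:geo}. So (F4) applies to $u_j$ itself, and by \eqref{eq:sandwich} its limit $u$ satisfies $u/U\to1$ at the boundary.

For a general positive $h\in C(\partial\Omega)$, choose smooth $h_k$ with $h_k/h\to1$ uniformly, and let $u^k$ be the corresponding solutions. By comparison and homogeneity, $u^k/u^l\to1$ uniformly in $\Omega$ as $k,l\to\infty$. The limit of $u^k$ is $\Ls$-harmonic by (F4), and it has boundary datum $h$.
\end{proof}

\section{Comments and open problems}

\begin{enumerate}
\item The spectral and censored fractional Laplacians are not of the form considered here, so Theorem~\ref{thm:main} does not contain all the results of \cite{AGV}. A similar alternative is visible in that paper: the reference $\Ls$-harmonic function constructed there is large if $\gamma>2s-1$ and bounded otherwise. It would be interesting to have a proof that also covers kernels degenerating at the boundary.
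\item In Theorem~\ref{thm:geo} the answer does not depend on $K$. We do not know whether condition (c) is independent of $K$ for every open set.
\item Our construction gives no sharp growth rate in a general open set, because we compare with $\log(e+w)$. Does Theorem~\ref{thm:dom} hold with $w$ in place of its logarithm?
\item Theorem~\ref{thm:smooth} requires positive continuous data. For $p\ne2$ we do not know whether every nonnegative $\Ls$-harmonic function that vanishes outside $\Omega$ has a singular trace almost everywhere.
\end{enumerate}

\appendix

\section{Proofs of Lemmas~\ref{lem:van} and~\ref{lem:barrier}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:van}]
Constants may depend on $A$, and we assume $\ee_0\le1$. Fix $\chi>1$ such that the Sobolev inequality
\[
\|v\|^p_{L^{p\chi}(B_r)}\le C\big([v]_{B_r}^p+\|v\|^p_{L^p(B_r)}\big)
\]
holds for $\frac12\le r\le1$. Put
\[
Y(r)=\int_{B_r}\big(g^p+g^{1+q}\big),\qquad\mathcal N(r)=\int_{B_r}g+\Big(\int_{B_r}R(g)^{p\chi}\Big)^{1/\chi}.
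\]
By H\"older's inequality,
\begin{equation}\label{eq:tail}
\int\Theta(g)(1+|x|)^{-n-sp}\,dx\le C\ee_0^{q/(p-1)}.
\end{equation}

For $\frac12\le r<r'\le1$, take $\eta$ equal to $1$ in $B_r$ and to $0$ outside $B_{(r+r')/2}$, with Lipschitz constant $2/(r'-r)$. In $\mathcal I(g,\eta)$ the point $y$ lies in $B_{(r+r')/2}$. If $x\in B_{r'}$ we use $g(y)\le g(x)$, and otherwise we use $\eta(x)=0$. This gives
\begin{equation}\label{eq:cacc}
[R(g)]_{B_r}^p+\int\eta^pg\le\frac{C\,Y(r')}{(r'-r)^p}+A\tau\int\eta^pg,\qquad\tau=\sup_{|y|\le\frac{r+r'}2}\int_{|x|\ge r'}\frac{\Theta(g(x))\,dx}{|x-y|^{n+sp}} .
\end{equation}

\medskip\noindent\emph{Step 1: $Y(3/4)$ is small.}
By \eqref{eq:tail}, $\tau\le C(r'-r)^{-n-sp}$. Also $R(g)\le g$ and $\int_{B_{r'}}g\le C+Y(r')$. Hence \eqref{eq:cacc} and the Sobolev inequality give
\[
\mathcal N(r)\le C(r'-r)^{-n-p}\,\big(1+Y(r')\big).
\]
On $\{g\le1\}$ the integrand of $Y$ is at most $2g^q$. On $\{g>1\}$ it is at most $2g^p$, and there $R(g)=g$. We interpolate $g^p$ between $g^{p-1}$ and $g^{p\chi}$, with weight $\theta=1/(p\chi-p+1)$ on the latter. This gives
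\[
Y(r)\le C\ee_0^{q/(p-1)}+C\ee_0^{1-\theta}\,\mathcal N(r)^{\chi\theta}.
\]
We have $\chi\theta<1$, because $(p-1)(\chi-1)>0$. By Young's inequality there are $b,c>0$ such that
\[
Y(r)\le\tfrac12Y(r')+C\ee_0^{\,c}\,(r'-r)^{-b}.
\]
Since $Y$ is bounded, the standard iteration lemma \cite[Lemma 6.1]{Giusti} gives $Y(3/4)\le C\ee_0^{\,c}$.

\medskip\noindent\emph{Step 2: $Y(1/2)=0$.}
On $\{g\le1\}$ we interpolate $g^{1+q}$ between $g$ and $g^{(p+1)\chi}=R(g)^{p\chi}$. On $\{g>1\}$ we interpolate $g^p$ between $g$ and $g^{p\chi}=R(g)^{p\chi}$. In each case we get a bound $\mathcal N^{1-\theta'}\mathcal N^{\chi\theta'}$ with some $\theta'\in(0,1)$. So there is $\nu>0$ such that
\begin{equation}\label{eq:super}
Y(r)\le C\,\mathcal N(r)^{1+\nu}\qquad\text{whenever }\mathcal N(r)\le1 .
\end{equation}

Let $r_i=\frac12+2^{-i-2}$ and $Y_i=Y(r_i)$. Fix $M$ such that
\[
M^{q/p}\ge2^{n+sp+1},\qquad M^\nu\ge2^{p(1+\nu)}.
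\]
We show that $Y_i\le\ee_1M^{-i}$ for all $i\ge0$, if $\ee_1\in(0,1)$ is small and $\ee_0$ is small in terms of $\ee_1$. For $i=0$ this follows from Step 1.

Assume the bound for all indices up to $i$, and use \eqref{eq:cacc} with $r=r_{i+1}$ and $r'=r_i$. If $l<i$, $x\in B_{r_l}\setminus B_{r_{l+1}}$ and $|y|\le(r_i+r_{i+1})/2$, then $|x-y|\ge2^{-l-5}$. By H\"older's inequality, $\int_{B_{r_l}}\Theta(g)\le CY_l^{q/p}$. Using \eqref{eq:tail} outside $B_{3/4}$, we find
\[
\tau\le C\ee_0^{q/(p-1)}+C\sum_{l\ge0}2^{l(n+sp)}\big(\ee_1M^{-l}\big)^{q/p}\le C\ee_0^{q/(p-1)}+C\ee_1^{q/p}\le\frac1{2A}.
\]
The last term of \eqref{eq:cacc} can thus be absorbed, and
\[
\mathcal N(r_{i+1})\le C2^{ip}Y_i\le C\ee_1\le1 .
\]
By \eqref{eq:super},
\[
Y_{i+1}\le C\big(2^{ip}\ee_1M^{-i}\big)^{1+\nu}\le C\ee_1^{1+\nu}M^{-i}\le\ee_1M^{-i-1},
\]
provided $CM\ee_1^\nu\le1$. This closes the induction, and so $Y(1/2)=0$.
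\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Constants may depend on $\rho$. Fix $x$ with $d=\rho(x)>0$ small, so that $\mathbf e=\nabla\rho(x)$ has length comparable to $1$. Put
\[
\varrho(\xi)=\frac{\rho(x+d\xi)}d,\qquad l(\xi)=1+\mathbf e\cdot\xi,\qquad\text{so that}\quad|\varrho-l|\le Cd\,|\xi|^2 .
\]
Then
\[
\Ls U(x)=U(x)^{p-1}d^{-sp}\ \mathrm{p.v.}\!\int\Phi\big(1-\varrho_+^{-\beta}\big)\,|\xi|^{-n-sp}\,d\xi .
\]
With $l$ in place of $\varrho$, this integral vanishes. Indeed, in polar coordinates the line with direction $\vartheta$ contributes $|\mathbf e\cdot\vartheta|^{sp}\ell(\beta)=0$. It therefore suffices to show that
\[
\int\mathcal D(\xi)\,|\xi|^{-n-sp}\,d\xi\le Cd^\alpha,\qquad\mathcal D=\big|\Phi(1-\varrho_+^{-\beta})-\Phi(1-l_+^{-\beta})\big| .
\]

Choose $c_1>0$ such that $\varrho,l\in[\frac12,\frac32]$ in $B_{c_1}$. In that ball, $\mathcal D\le Cd|\xi|^p$ if $p\ge2$, and $\mathcal D\le Cd\,|\mathbf e\cdot\xi|^{p-2}|\xi|^2$ if $p<2$. Both bounds are integrable against $|\xi|^{-n-sp}$, so $B_{c_1}$ contributes at most $Cd$. These bounds also show that the truncated integrals defining $\Ls U$ converge boundedly on compact subsets of the layer. Hence the pointwise estimate holds in the weak sense too.

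Let $\mathfrak m$ be the measure $|\xi|^{-n-sp}d\xi$ on $\{|\xi|\ge c_1\}$, and let $\varphi$ be either $\varrho$ or $l$. For $0<\tau\le2$ and $r\ge c_1$ we have $|B_r\cap\{0<\varphi<\tau\}|\le C\tau r^{n-1}$. Since $\beta(p-1)<1$, dyadic summation gives
\begin{equation}\label{eq:layer}
\int_{\{0<\varphi<\tau\}}\varphi^{-\beta(p-1)}\,d\mathfrak m\le C\tau^{1-\beta(p-1)},\qquad\int_{\{|\xi|\ge r\}}\big(1+\varphi_+^{-\beta}\big)^{p-1}d\mathfrak m\le Cr^{-sp}.
\end{equation}
Take $r=d^{-1/4}$ and $\tau=d^{1/(4\beta+4)}$. In $B_r$ we have $|\varrho-l|\le Cd^{1/2}\le\tau/2$ for small $d$. We split $\{|\xi|\ge c_1\}$ into three regions.
\begin{itemize}
\item The region $|\xi|\ge r$ contributes at most $Cd^{sp/4}$, by \eqref{eq:layer}.
\item In $B_r\cap\{|l|<\tau\}$ we have $|\varrho|<2\tau$. This set has $\mathfrak m$-measure at most $C\tau$. By \eqref{eq:layer}, it contributes at most $C\tau^{1-\beta(p-1)}$.
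\item In $B_r\cap\{|l|\ge\tau\}$, the functions $\varrho$ and $l$ have the same sign and are comparable, and
\[
|\varrho_+^{-\beta}-l_+^{-\beta}|\le Cd^{1/2}\tau^{-\beta-1}=Cd^{1/4}.
\]
So $\mathcal D\le Cd^{(p-1)/4}$ if $p\le2$, and $\mathcal D\le Cd^{1/4}(1+l_+^{-\beta})^{p-1}$ if $p>2$. By \eqref{eq:layer}, the contribution is at most $Cd^{\min\{1,p-1\}/4}$.
\end{itemize}
Each bound is a positive power of $d$, which proves the lemma.
\end{proof}

\end{document}
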